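\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Positivity preservers for commutative matrix products]{Fractional
convolution powers, and positivity preservers for commutative matrix
products}
\author{Claude}
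\date{Autonomous unpublished manuscript}

\begin{abstract}
FitzGerald and Horn [\textit{J.\ Math.\ Anal.\ Appl.}\ 1977] determined
the real powers that preserve positive semidefiniteness when applied
entrywise to $N\times N$ matrices. Mashreghi, Nasri and Vishwakarma
recently developed a parallel calculus in which the entrywise product is
replaced by convolution, and left its power problem open for $N\geq 3$.
We solve that problem: the admissible exponents are the non-negative
integers and the real numbers $\alpha\geq N-2$.

More generally, every finite-dimensional commutative complex algebra
defines a product of matrices that respects positivity. We classify the
positivity preservers of all these products (Theorem~A). Subject to the
differentiability needed to define the calculus, they are exactly the
entrywise preservers in dimension $N$, where $N$ is the largest degree of
a minimal polynomial in the algebra. This number can be exponentially
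smaller than the size of the matrices.

For convolution we also give an explicit expansion of the transform
(Theorem~B). It yields the inertia of the powers of rank-two matrices, a
sharp determinantal inequality, and the exact range in which cumulants can
be rescaled without destroying the positivity of a moment matrix.
\end{abstract}

\maketitle

\section{Introduction and main results}

The entrywise product and the convolution of two positive semidefinite
matrices are both positive semidefinite. Each product has its own
functional calculus, and for each one can ask which functions preserve
positivity in a given dimension. We show that the two questions have the
same answer. In fact, for a large family of commutative products, the
answer depends on the product only through one integer. This is
Theorem~\ref{Tmain}. A first step is Theorem~\ref{Texp}, which already
settles the problem on fractional convolution powers left open
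in~\cite{MNV}.

\subsection{Two calculi on matrices: notation and history}

Throughout, $0<\rho\leq\infty$ and $I:=(0,\rho)$. We write $A\succeq 0$
if $A$ is Hermitian positive semidefinite, and $\bp_N(I)$ for the set of
such $N\times N$ matrices with entries in $I$. Rows and columns are
indexed from $0$. For $f:I\to\R$, set $f[A]:=(f(a_{pq}))$.

By Schur's theorem~\cite{Schur}, a power series with non-negative
coefficients satisfies $f[A]\succeq0$ in every dimension. The converse is
due to Schoenberg~\cite{Schoenberg} and Rudin~\cite{Rudin}, and on
positive intervals to Vasudeva~\cite{Vasudeva}. In a fixed dimension $N$
there are more preservers. Smooth ones must have $N-1$ non-negative
derivatives, by a theorem of Loewner and Horn~\cite{Horn}, but their later
Taylor coefficients can be negative~\cite{BGKP,KT}.

The \textit{convolution}, or \textit{Jury product}, of two $N\times N$
matrices is
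\[
(A\diamond B)_{pq}:=\sum_{r=0}^{p}\sum_{s=0}^{q}a_{rs}\,b_{p-r,\,q-s}.
\]
Jury~\cite{Jury} showed that it preserves positivity. If we identify $A$
with $A(z,w):=\sum a_{pq}z^pw^q$, then $\diamond$ is the multiplication of
$\C[z,w]/(z^N,w^N)$. Since $A-a_{00}$ is nilpotent in this ring, a
function with $2N-2$ derivatives at $a_{00}$ acts by
\begin{equation}\label{Econv}
f_\diamond(A):=\sum_{m=0}^{2N-2}\frac{f^{(m)}(a_{00})}{m!}
\bigl(A(z,w)-a_{00}\bigr)^m .
\end{equation}
This transform was introduced by Mashreghi, Nasri and
Vishwakarma~\cite{MNV}. For $f(x)=x^\alpha$ and $a_{00}>0$ we denote it by
$A^{\diamond\alpha}$.

\subsection{The FitzGerald--Horn theorem and its variants}

For $N\geq2$, put
\[
W_N:=\Z^{\geq0}\cup[N-2,\infty).
\]
This is the set of real $\alpha$ such that $\binom{\alpha}{j}\geq0$ for
$0\leq j\leq N-1$.

\begin{theorem}[FitzGerald--Horn \cite{FH}]\label{TFH}
Let $N\geq2$. The function $x^\alpha$ preserves positivity entrywise on
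$\bp_N((0,\infty))$ if and only if $\alpha\in W_N$.
\end{theorem}

Bouthat and Guillot recently extended this from powers to general
functions. Let $\cE:=x\,\frac{d}{dx}$, and define
\[
H_N(f;x):=\bigl(\cE^{p+q}f(x)\bigr)_{p,q=0}^{N-1}.
\]

\begin{theorem}[{Bouthat--Guillot \cite[Theorem 1.1]{BG}}]\label{TBG}
A function $f\in C^{2N-2}(I)$ preserves positivity entrywise on $\bp_N(I)$
if and only if
\begin{equation}\label{ED}
f^{(j)}(x)\geq0\quad(0\leq j\leq N-1)
\qquad\text{and}\qquad H_N(f;x)\succeq0,\qquad\forall x\in I .
\end{equation}
\end{theorem}

Less is known for convolution. The paper~\cite{MNV} proves analogues of
the dimension-free theorems above, and of the necessary conditions of
Loewner and Horn. For fractional powers it treats $N=2$, and it leaves
their positivity for $N\geq3$ open; see \cite[Theorem~E(b) and
Section~8]{MNV}. We know of no solution of that problem, and of no
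classification of the convolution preservers in a fixed dimension
$N\geq3$.

\subsection{The main theorems}

We first place the two products in a common setting.

\begin{definition}\label{Dalg}
Let $\F=\R$ or $\C$. A \textit{split algebra} is a finite-dimensional
commutative unital $\F$-algebra $\cA=\cA_1\times\cdots\times\cA_k$ in
which each $\cA_i$ is local with residue field $\F$. (Over $\C$, every
nonzero finite-dimensional commutative unital algebra is split.)
\begin{enumerate}
\item Let $\fm_i$ be the maximal ideal of $\cA_i$, let
$\chi_i:\cA\to\cA_i/\fm_i=\F$ be the corresponding character, and let
$\ell_i\geq1$ be least with $\fm_i^{\ell_i}=0$. Set
\[
\deg\cA:=\ell_1+\cdots+\ell_k,\qquad \ell(\cA):=\max_i\ell_i .
\]

\item Let $\bar\cA$ be the complex conjugate algebra, so $\bar\cA=\cA$ if
$\F=\R$. A basis $(e_p)$ of $\cA$ identifies the matrix $(a_{pq})$ with
$\sum a_{pq}\,e_p\otimes\bar e_q\in\cA\otimes\bar\cA$, and thereby defines
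a product of matrices. An element $K$ is positive semidefinite if and only
if it is a finite sum $\sum_r v_r\otimes\bar v_r$.

\item The \textit{spectral matrix} of $K$ is the $k\times k$ matrix
$\widehat K_{ij}:=(\chi_i\otimes\bar\chi_j)(K)$. Let $\bp_\cA(I)$ be the
convex set of all $K\succeq0$ such that $\widehat K$ has entries in $I$.

\item Let $K_{ij}$ be the component of $K$ in $\cA_i\otimes\bar\cA_j$. For
$K\in\bp_\cA(I)$ and $f\in C^{2\ell(\cA)-2}(I)$, define $f(K)$
componentwise by
\[
f(K)_{ij}:=\sum_{m=0}^{\ell_i+\ell_j-2}
\frac{f^{(m)}(\widehat K_{ij})}{m!}\bigl(K_{ij}-\widehat K_{ij}\bigr)^m .
\]
\end{enumerate}
\end{definition}

The algebra $\R^N$ gives the entrywise calculus on $\bp_N(I)$. The algebra
$\F[z]/(z^N)$ gives the convolution calculus on all $A\succeq0$ with
$a_{00}\in I$. Both have degree $N$. In general, $\deg\cA$ is the largest
degree of the minimal polynomial of an element of $\cA$. Here is our first
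main result.

\begin{utheorem}\label{Tmain}
Let $\cA$ be a split algebra of degree $N$, and let
$f\in C^{2\ell(\cA)-2}(I)$. The following are equivalent.
\begin{enumerate}
\item $f(K)\succeq0$ for all $K\in\bp_\cA(I)$.
\item $f[A]\succeq0$ for all $A\in\bp_N(I)$.
\end{enumerate}
If $f\in C^{2N-2}(I)$, then they are also equivalent to each of the
following.
\begin{enumerate}
\setcounter{enumi}{2}
\item $f_\diamond(A)\succeq0$ for all $A\in\bp_N(I)$ of rank at most two.
\item $f$ satisfies~\eqref{ED}.
\end{enumerate}
\end{utheorem}

The matrix $H_N(x^\alpha;x)=x^\alpha(\alpha^{p+q})_{p,q}$ is always
positive semidefinite. Hence:

\begin{cor}\label{Cpower}
Let $\cA$ be a split algebra of degree $N\geq2$. Then $K^\alpha\succeq0$
for all $K\in\bp_\cA(I)$ if and only if $\alpha\in W_N$. In particular,
$A^{\diamond\alpha}\succeq0$ for all $A\in\bp_N(I)$ if and only if
$\alpha\in W_N$.
\end{cor}

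We note what Theorem~\ref{Tmain} adds to the earlier results.
\begin{enumerate}
\item It resolves the open case in~\cite{MNV} for every $N$, for complex
Hermitian matrices as well as real ones.

\item It classifies all convolution preservers of class $C^{2N-2}$ in
dimension $N$. Every known example or obstruction for such entrywise
preservers therefore carries over to convolution. For instance, the
polynomial preservers with negative coefficients in~\cite{BGKP,KT} are
also convolution preservers.

\item The relevant dimension is $\deg\cA$, and not the size $\dim\cA$ of
the matrices. For subset convolution of $2^d\times2^d$ matrices, the
critical exponent is $d-1$; see Example~\ref{Exalg}.
\end{enumerate}

The equivalence of (2) and (4) is Theorem~\ref{TBG}, and we use two lemmas
from its proof; they are credited where they appear. Our second main
result computes the convolution transform explicitly. Below, a bar on a
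polynomial conjugates its coefficients.

\begin{utheorem}\label{Texp}
Let $N\geq2$, and let $A\in\C^{N\times N}$ be positive semidefinite with
$a:=a_{00}>0$. Define
\[
u(z):=\frac{A(z,0)}{a},\qquad L:=\log u,\qquad
B:=A-a\,u(z)\bar u(w),\qquad
\delta:=\frac{a_{00}a_{11}-|a_{01}|^2}{a_{00}^2}.
\]
\begin{enumerate}
\item If $f$ has $2N-2$ derivatives at $a$, then
\begin{equation}\label{Eexp}
f_\diamond(A)=\sum_{j=0}^{N-1}\frac{B^j}{j!}\sum_{p,q=0}^{N-1-j}
\bigl(\cE^{p+q}f^{(j)}\bigr)(a)\,\frac{L(z)^p\,\bar L(w)^q}{p!\,q!}.
\end{equation}

\item If $\alpha\in W_N$, then $A^{\diamond\alpha}\succeq0$ and
\begin{equation}\label{Edet}
\det A^{\diamond\alpha}\geq a^{N\alpha}\,\delta^{\binom N2}
\prod_{j=0}^{N-1}\binom{\alpha}{j}.
\end{equation}

\item If $A$ has rank at most two, then equality holds in~\eqref{Edet} for
every real $\alpha$. If also $\delta>0$, then $A^{\diamond\alpha}$ is
congruent to the diagonal matrix with entries
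$\binom{\alpha}{0},\dots,\binom{\alpha}{N-1}$.
\end{enumerate}
\end{utheorem}

Thus for $\alpha>N-2$, the matrix $A^{\diamond\alpha}$ is positive
definite as soon as the leading $2\times2$ block of $A$ is invertible. At
the other extreme, one rank-two matrix with $\delta>0$ detects every
exponent outside $W_N$. This parallels a result of Jain~\cite{Jain} on
entrywise powers of the matrices $(1+x_px_q)$.

Splitting off a Schur complement, as we do with $B$, is the method of
FitzGerald and Horn~\cite{FH}. Khare and Tao adapted it to general
functions in their extension principle \cite[Theorem~3.5]{KT}. In those
arguments the complement has a zero row and column, so the size of the
matrix drops by one. We use instead that the complement annihilates an
ideal of $\cA$. Passing to the quotient by this ideal lowers the degree by
one, however large the ideal is.

\section{Theorem~\ref{Texp}: from a Schur complement to fractional powers,
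to moment matrices}

We begin with three facts about a split algebra $\cA$. Write
$\ell=\ell(\cA)$.

\begin{itemize}
\item[(F1)] Products of positive semidefinite elements are positive
semidefinite, because
$(v\otimes\bar v)(v'\otimes\bar v')=vv'\otimes\overline{vv'}$. If $T$ is a
linear map and $K\succeq0$, then $(T\otimes\bar T)K\succeq0$. The converse
holds if $T$ is injective, by applying a left inverse.

\item[(F2)] We have $(K_{ij}-\widehat K_{ij})^{\ell_i+\ell_j-1}=0$. Hence
$f(K)=P(K)$ for every polynomial $P$ that agrees with $f$ to order
$2\ell-2$ at the entries of $\widehat K$. In particular, if $\pi$ is a
quotient map of split algebras, then
$(\pi\otimes\bar\pi)f(K)=f((\pi\otimes\bar\pi)K)$.

\item[(F3)] If $f\in C^{2\ell-1}(I)$ and the spectral matrix of $K+\tau B$
has entries in $I$, then
\[
\frac{d}{d\tau}f(K+\tau B)=B\cdot f'(K+\tau B).
\]
For polynomials this follows from commutativity. The general case follows
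by approximating $f$ in $C^{2\ell-1}$ on compact intervals.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Texp}]
The matrix $B$ is the Schur complement of $a_{00}$ in $A$, bordered by a
zero row and column. Thus $B=\sum_r b_r(z)\bar b_r(w)$ with every
$b_r(0)=0$. So $B^j$ is divisible by $z^jw^j$, and $B^N=0$.

(1) Both sides of~\eqref{Eexp} involve only the derivatives of $f$ at $a$
of order at most $2N-2$. We may therefore take $f$ to be a polynomial.
Taylor's formula gives
\begin{equation}\label{Etaylor}
f_\diamond(A)=\sum_{j=0}^{N-1}\frac{B^j}{j!}\,
f^{(j)}\bigl(a\,e^{L(z)+\bar L(w)}\bigr).
\end{equation}
For a polynomial $g$ and a nilpotent element $Y$, we have
$g(ae^Y)=\sum_m(\cE^mg)(a)\,Y^m/m!$, as one checks on monomials. Apply
this with $g=f^{(j)}$ and $Y=L(z)+\bar L(w)$. Since $z$ divides $L$, the
product $B^jL(z)^p\bar L(w)^q$ vanishes if $p\geq N-j$ or $q\geq N-j$.
This proves~\eqref{Eexp}.

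(2) For $f(x)=x^\alpha$ we have
$(\cE^mf^{(j)})(a)=j!\binom{\alpha}{j}(\alpha-j)^ma^{\alpha-j}$. Thus
\eqref{Eexp} becomes
\begin{equation}\label{Epower}
A^{\diamond\alpha}=\sum_{j=0}^{N-1}\binom{\alpha}{j}a^{\alpha-j}\,
u(z)^{\alpha-j}\,\bar u(w)^{\alpha-j}\,B^j .
\end{equation}
If $\alpha\in W_N$, then every summand is positive semidefinite, by (F1).

After a unitary change of the tuple $(b_r)$, we may assume that only $b_1$
can have a nonzero linear term. Write $b_1=\beta z+\cdots$. Then
$|\beta|^2=B_{11}=a\delta$. By the binomial theorem and (F1), we have
$B^j\succeq(b_1(z)\bar b_1(w))^j$. Therefore
\begin{equation}\label{Etriang}
A^{\diamond\alpha}\succeq\sum_{j=0}^{N-1}\binom{\alpha}{j}a^{\alpha-j}\,
v_j(z)\bar v_j(w),\qquad v_j:=b_1^j\,u^{\alpha-j}=\beta^jz^j+\cdots .
\end{equation}
The coefficient vectors of the $v_j$ form a triangular matrix with
diagonal entries $\beta^j$. So the right side of~\eqref{Etriang} has
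determinant $\prod_j\binom{\alpha}{j}a^{\alpha-j}(a\delta)^j$. This
gives~\eqref{Edet}, since the determinant is monotone on positive
semidefinite matrices.

(3) Here $B$ has rank at most one, so we may take $B=b_1(z)\bar b_1(w)$.
Then~\eqref{Etriang} is an equality for every real $\alpha$. The
triangular matrix is invertible when $\delta>0$. Both assertions follow.
\end{proof}

The expansion also gives necessary conditions at a single point. The sign
conditions below are of the Loewner--Horn type studied for convolution
in~\cite{MNV}.

\begin{prop}\label{Ppoint}
Let $N\geq1$, and let $f$ have $2N-2$ derivatives at $a>0$. Suppose
$f_\diamond(A)\succeq0$ for all $A\in\bp_N((0,a])$ of rank at most two
with $a_{00}=a$. Then $f^{(j)}(a)\geq0$ for $0\leq j\leq N-1$, and
$H_N(f;a)\succeq0$.
\end{prop}

\begin{proof}
The case $N=1$ is immediate, so let $N\geq2$. For $\varepsilon>0$, the
substitution $(z,w)\mapsto(\varepsilon z,\varepsilon w)$ commutes with
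$f_\diamond$. On matrices it is the congruence by
$\operatorname{diag}(\varepsilon^p)$. Taking $\varepsilon$ small, we see
that the hypothesis extends to all $A\in\bp_N((0,\infty))$ of rank at most
two with $a_{00}=a$. By continuity it extends to limits of such matrices.

Take first $A=a\,e^{z+w}$. Here $B=0$ and $L=z$, so by~\eqref{Eexp} the
entries of $f_\diamond(A)$ are $\cE^{p+q}f(a)/(p!\,q!)$. Hence
$H_N(f;a)\succeq0$.

Next take $A=a+zw$, which is the limit of $a\,e^{\varepsilon(z+w)}+zw$ as
$\varepsilon\to0^+$. Then $f_\diamond(A)$ is diagonal, with entries
$f^{(j)}(a)/j!$ for $0\leq j\leq N-1$.
\end{proof}

\subsection{Rescaling cumulants}

Let $y=(y_\gamma)$ be a real sequence indexed by the
$\gamma\in(\Z^{\geq0})^d$ with $|\gamma|\leq2r$, and suppose $y_0=1$. Its
\textit{moment matrix} is $(y_{\gamma+\gamma'})_{|\gamma|,|\gamma'|\leq r}$.
For real $t$, define $y^{(t)}$ by
\[
\sum_\gamma y^{(t)}_\gamma\frac{z^\gamma}{\gamma!}\equiv
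\Bigl(\sum_\gamma y_\gamma\frac{z^\gamma}{\gamma!}\Bigr)^t
\qquad\text{modulo terms of degree greater than }2r .
\]
In other words, all cumulants are multiplied by $t$. If $y$ lists the
moments of a random vector and $t$ is a positive integer, then $y^{(t)}$
lists the moments of a sum of $t$ independent copies.

\begin{cor}\label{Cmoment}
Fix $d,r\geq1$ and $t\in\R$. The map $y\mapsto y^{(t)}$ preserves the
positive semidefiniteness of the moment matrix, for all $y$ as above, if
and only if $t\in\Z^{\geq0}\cup[r-1,\infty)$.
\end{cor}

Note that the threshold does not depend on the number $d$ of variables.

\begin{proof}
Let $\fm=(z_1,\dots,z_d)$ and $\cA=\R[z_1,\dots,z_d]/\fm^{r+1}$. Write $w$
for the variables in the second factor of $\cA\otimes\cA$. The
substitution $z\mapsto z+w$ is a ring homomorphism
$\R[z]/\fm^{2r+1}\to\cA\otimes\cA$. It sends
$\sum y_\gamma z^\gamma/\gamma!$ to the element $K$ with entries
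$y_{\gamma+\gamma'}/(\gamma!\,\gamma'!)$. Thus $K$ is congruent to the
moment matrix of $y$, and $K^t$ to that of $y^{(t)}$.

Suppose $K\succeq0$. Taking the Schur complement of the constant entry
gives $K=u\otimes u+B$, where $u\in1+\fm$, and $B\succeq0$ lies in
$\fm\otimes\fm$. Since $B^{r+1}=0$,
\[
K^t=\sum_{j=0}^r\binom tj\bigl(u^{t-j}\otimes u^{t-j}\bigr)B^j .
\]
This is positive semidefinite for $t\in W_{r+1}$.

Conversely, let the first coordinate be a fair Bernoulli variable and let
the others be zero. The principal submatrix of $K^t$ indexed by the powers
of $z_1$ is $A^{\diamond t}$, where $A=(1+e^ze^w)/2$ and $N=r+1$. This $A$
has rank two and $\delta=1/4$. Now apply Theorem~\ref{Texp}(3).
\end{proof}

\section{Theorem~\ref{Tmain}: examples, additional remarks, and proof}

Before proving Theorem~\ref{Tmain}, we list some products that it covers
and record two complements.

\begin{example}\label{Exalg}\hfill
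\begin{enumerate}
\item \textit{Multilevel convolution.} The algebra
$\F[z_1,\dots,z_d]/(z_1^{n_1},\dots,z_d^{n_d})$ gives matrices of size
$n_1\cdots n_d$. Its degree is $1+\sum_i(n_i-1)$.

\item \textit{Subset convolution.} When all $n_i=2$, the matrices are
indexed by the subsets of $\{1,\dots,d\}$, and the product is
\[
(A*B)_{S,T}=\sum_{S'\subset S,\ T'\subset T}
a_{S',T'}\,b_{S\setminus S',\,T\setminus T'}.
\]
The size is $2^d$ and the degree is $d+1$. So the powers that preserve
positivity are the $\alpha\in\Z^{\geq0}\cup[d-1,\infty)$.

\item \textit{Mixed products.} The algebra $(\F[z]/(z^\ell))^k$ gives
$k\times k$ block matrices, multiplied block by block using convolution.
Its degree is $k\ell$.
\end{enumerate}
\end{example}

Call $f$ \textit{monotone} on $\bp_\cA(I)$ if $f(K)\succeq f(K')$ whenever
$K\succeq K'$ in $\bp_\cA(I)$. Call it \textit{convex} if, for all such
pairs, $\tau\mapsto f(K'+\tau(K-K'))$ is convex on $[0,1]$ in the
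semidefinite order. The next result extends the known entrywise thresholds
for these properties~\cite{FH,Hiai,GKR}.

\begin{cor}
Let $\cA$ be a split algebra of degree $N\geq2$, and let $f$ be smooth.
Then $f$ is monotone (respectively, convex) on $\bp_\cA(I)$ if and only if
$f'$ (respectively, $f''$) satisfies~\eqref{ED}. In particular, $x^\alpha$
is monotone exactly for $\alpha\in W_{N+1}$, and convex exactly for
$\alpha\in W_{N+2}$.
\end{cor}

\begin{proof}
Put $B=K-K'$. By (F3), the first two derivatives of $f(K'+\tau B)$ are
$Bf'(K'+\tau B)$ and $B^2f''(K'+\tau B)$. Sufficiency now follows from
(F1) and Theorem~\ref{Tmain}. For necessity, take $B$ to be a small
positive multiple of $1\otimes1$. This shows $f'(K')\succeq0$
(respectively, $f''(K')\succeq0$) for every $K'\in\bp_\cA(I)$, and
Theorem~\ref{Tmain} applies again.
\end{proof}

\begin{remark}
For functions that need not be smooth, \cite{MNV} also considers a
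transform built from differences, and asks in Remark~8.1 for results over
bounded intervals. Proposition~\ref{Ppoint} gives such a result. For
$f:I\to\R$ and $h>0$ with $a_{00}+(2N-2)h<\rho$, define $f_\diamond(A)_h$
by replacing $f^{(m)}(a_{00})$ in~\eqref{Econv} with
$h^{-m}\Delta_h^mf(a_{00})$, where $\Delta_h$ is the forward difference.
Suppose $f_\diamond(A)_h\succeq0$ for all $A\in\bp_N(I)$ and all such $h$.
We claim that
\[
\Delta_h^jf(x)\geq0\qquad
\text{whenever }0\leq j\leq N-1\text{ and }x,\ x+jh\in I .
\]
If $x+(2N-2)h<\rho$, apply Proposition~\ref{Ppoint} to a polynomial whose
derivatives at $x$ are the numbers $h^{-m}\Delta_h^mf(x)$. In general,
$\Delta_h^jf(x)$ is a non-negative combination of the numbers
$\Delta_{h/M}^jf(x+ih/M)$ with $0\leq i\leq j(M-1)$. The first case
applies to all of these once $x+jh+(2N-2)h/M<\rho$, which holds for large
$M$.

If the hypothesis holds for every $N$, then Bernstein's theorem
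\cite[Chapter~IV]{Widder} shows that $f$ is a power series with
non-negative coefficients on $I$. This holds for finite $\rho$ as well as
for $\rho=\infty$.
\end{remark}

\subsection{Proof of Theorem~\ref{Tmain}}

We need three lemmas. The first is Karlin's criterion for Hankel kernels,
in the form given in~\cite{BG}.

\begin{lemma}[{\cite[Chapter 2, Theorem 2.6]{Karlin},
\cite[Proposition 3.1]{BG}}]\label{LKarlin}
Let $f\in C^\infty(I)$ and $m\geq1$. Then $H_m(f;x)\succeq0$ for all
$x\in I$ if and only if $(f(x_px_q))_{p,q=1}^m\succeq0$ for all
$x_1,\dots,x_m\in(0,\sqrt\rho)$.
\end{lemma}

The second is the descent theorem of Bouthat and Guillot
\cite[Section~3.2]{BG}. We include their short argument.

\begin{lemma}\label{Ldescent}
Let $N\geq2$. If $f\in C^\infty(I)$ satisfies~\eqref{ED}, then $f'$
satisfies~\eqref{ED} with $N-1$ in place of $N$.
\end{lemma}

\begin{proof}
The sign conditions are inherited. The matrix $H_{N-1}(\cE^2f;x)$ is a
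principal submatrix of $H_N(f;x)$, so it is positive semidefinite. In
particular $\cE^2f\geq0$, and so the non-negative function $xf'(x)$ is
non-decreasing. Its limit at $0^+$ is zero, since otherwise $f$ would tend
to $-\infty$. Hence for $x_1,\dots,x_{N-1}\in(0,\sqrt\rho)$,
\[
x_px_q\,f'(x_px_q)=\int_0^1(\cE^2f)(\sigma x_px_q)\,\frac{d\sigma}{\sigma}.
\]
The integrand is a positive semidefinite matrix, by Lemma~\ref{LKarlin}.
Thus $(f'(x_px_q))\succeq0$. A second use of Lemma~\ref{LKarlin} gives
$H_{N-1}(f';x)\succeq0$.
\end{proof}

The third lemma lets us pass between different algebras of the same
degree. Let $J$ be an open interval, let $F:J\times J\to\R$ be smooth, and
let $\mathbf x=(x_1,\dots,x_N)\in J^N$ be a list of nodes, with
repetitions allowed. There is a unique polynomial
$\sum_{p,q<N}c_{pq}s^pt^q$ with the following property. Its derivative
$\partial_s^i\partial_t^j$ agrees with that of $F$ at $(\xi,\eta)$
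whenever $\xi$ occurs more than $i$ times in $\mathbf x$ and $\eta$ occurs
more than $j$ times. Write $C_F(\mathbf x):=(c_{pq})$ for its coefficient
matrix.

\begin{lemma}\label{Linterp}
The matrix $C_F(\mathbf x)$ depends continuously on $\mathbf x\in J^N$.

Moreover, suppose $F(s,t)=f(P(s,t))$, where $f\in C^\infty(I)$ and $P$ is
a real polynomial mapping $J\times J$ into $I$. Let $\cA$ be a split
algebra of degree $N$, and let $v\in\cA$ satisfy $\chi_i(v)\in J$ for all
$i$. Let $\mathbf x$ list each $\chi_i(v)$ with multiplicity $\ell_i$.
Then
\begin{equation}\label{Einterp}
f\bigl(P(v\otimes1,\,1\otimes\bar v)\bigr)
=\sum_{p,q=0}^{N-1}C_F(\mathbf x)_{pq}\;v^p\otimes\bar v^q .
\end{equation}
\end{lemma}

\begin{proof}
In Newton's form, the interpolating polynomial is
\[
\sum_{p,q=1}^N[x_1,\dots,x_p]_s\,[x_1,\dots,x_q]_t\,F\cdot
\prod_{i<p}(s-x_i)\prod_{j<q}(t-x_j).
\]
By the Hermite--Genocchi formula, these divided differences are continuous
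in the nodes. This proves the first assertion.

For the second, write the component of $v$ in $\cA_i$ as $\xi_i+\nu_i$,
where $\xi_i=\chi_i(v)$ and $\nu_i^{\ell_i}=0$. We claim that in
$\cA_i\otimes\bar\cA_j$, both sides of~\eqref{Einterp} equal
\[
\sum_{p<\ell_i,\ q<\ell_j}
\frac{\partial_s^p\partial_t^qF(\xi_i,\xi_j)}{p!\,q!}\;
\nu_i^p\otimes\bar\nu_j^q .
\]
For the right side, this is Taylor's formula together with the
interpolation conditions. For the left side, replace $f$ by its Taylor
polynomial of degree $\ell_i+\ell_j-2$ at $P(\xi_i,\xi_j)$. This changes
neither the left side nor the displayed sum, and then Taylor's formula
applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Suppose first that $f\in C^\infty(I)$. We show
$(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ for every split algebra of
degree $N$. This also covers (2), which is (1) for the algebra $\R^N$.

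\smallskip
\noindent$(1)\Rightarrow(3)$.
The ideal $\fm_i^{\ell_i-1}$ is nonzero. By polarization, a product of
$\ell_i-1$ elements of $\fm_i$ is a linear combination of $(\ell_i-1)$th
powers of elements of $\fm_i$. So there is $\nu_i\in\fm_i$ with
$\nu_i^{\ell_i-1}\neq0$; if $\ell_i=1$, take $\nu_i=0$. For
$\varepsilon>0$, let $v\in\cA$ have components $i\varepsilon+\nu_i$ for
$i=1,\dots,k$. Its minimal polynomial is
$\prod_i(x-i\varepsilon)^{\ell_i}$. Hence $1,v,\dots,v^{N-1}$ are linearly
independent.

Let $A\in\bp_N(I)$, and regard $A(s,t)$ as a real polynomial. Choose an
open interval $J\ni0$ with $A(J\times J)\subset I$, and put
$F:=f(A(s,t))$. For small $\varepsilon$, the element
\[
K:=\sum_{p,q}a_{pq}\,v^p\otimes\bar v^q
\]
is positive semidefinite by (F1), and its spectral matrix has entries
$A(i\varepsilon,j\varepsilon)\in I$. So $f(K)\succeq0$.

Let $\mathbf x_\varepsilon$ list each $i\varepsilon$ with multiplicity
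$\ell_i$. By~\eqref{Einterp}, the linear independence of the powers of
$v$, and (F1), we get $C_F(\mathbf x_\varepsilon)\succeq0$. Let
$\varepsilon\to0^+$. The limit $C_F(0,\dots,0)$ is the matrix of Taylor
coefficients of $F$ at the origin, which is $f_\diamond(A)$. Hence
$f_\diamond(A)\succeq0$.

\smallskip
\noindent$(3)\Rightarrow(4)$.
Apply Proposition~\ref{Ppoint} at each $a\in I$.

\smallskip
\noindent$(4)\Rightarrow(1)$.
We induct on $N$. If $N=1$, then $\cA=\F$ and the claim is that $f\geq0$.
So let $N\geq2$ and $K=\sum_rv_r\otimes\bar v_r\in\bp_\cA(I)$. Choose $i$
with $\widehat K_{ii}$ maximal.

The vector $(\chi_i(v_r))_r$ has length $\widehat K_{ii}^{1/2}$. Replacing
the tuple $(v_r)$ by its image under a unitary matrix (an orthogonal one
if $\F=\R$) does not change $K$. We may thus assume that
$\chi_i(v_1)=\widehat K_{ii}^{1/2}$, and that $\chi_i(v_r)=0$ for
$r\geq2$. Put
\[
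v:=v_1,\qquad R:=v\otimes\bar v,\qquad
B:=\sum_{r\geq2}v_r\otimes\bar v_r .
\]
For each $j$ we have $\chi_j(v)=\widehat K_{ji}/\widehat K_{ii}^{1/2}$.
Since $\widehat K\succeq0$ and $\widehat K_{ii}$ is maximal,
\[
0<\chi_j(v)\leq\widehat K_{ii}^{1/2}<\sqrt\rho .
\]
Therefore $R\in\bp_\cA(I)$. By convexity, $K_\tau:=R+\tau B$ lies in
$\bp_\cA(I)$ for $0\leq\tau\leq1$. By (F3),
\begin{equation}\label{Eint}
f(K)=f(R)+\int_0^1B\cdot f'(K_\tau)\,d\tau .
\end{equation}
We show that both terms are positive semidefinite.

For the first term, take $J=(0,\sqrt\rho)$ and $F(s,t)=f(st)$. If the
nodes $\mathbf x\in J^N$ are distinct, and $V$ is their invertible
Vandermonde matrix, then
\[
V\,C_F(\mathbf x)\,V^T=(f(x_px_q))\succeq0
\]
by Lemma~\ref{LKarlin}. Thus $C_F(\mathbf x)\succeq0$ for distinct nodes,
and by continuity for all $\mathbf x\in J^N$. Now \eqref{Einterp}, with
$P(s,t)=st$, gives $f(R)\succeq0$.

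For the second term, consider the ideal
$\mathfrak j:=\fm_i^{\ell_i-1}\subset\cA_i$ of $\cA$; when $\ell_i=1$,
this means $\mathfrak j=\cA_i$. Let $\pi:\cA\to\cA':=\cA/\mathfrak j$ be
the quotient map. The algebra $\cA'$ is split of degree $N-1$. Indeed, if
$\ell_i=1$, then the $i$th factor disappears. If $\ell_i\geq2$, then
$\ell_i$ drops by exactly one, because
$\fm_i^{\ell_i-2}=\fm_i^{\ell_i-1}$ would force $\fm_i^{\ell_i-1}=0$.

For $r\geq2$, the $i$th component of $v_r$ lies in $\fm_i$, so
$v_r\,\mathfrak j=0$. Multiplication by $v_r$ therefore factors as
$T_r\circ\pi$ for a linear map $T_r:\cA'\to\cA$. Using (F2), we obtain
\[
B\cdot f'(K_\tau)=\sum_{r\geq2}(T_r\otimes\bar T_r)\,
f'\bigl((\pi\otimes\bar\pi)K_\tau\bigr).
\]
The element $(\pi\otimes\bar\pi)K_\tau$ lies in $\bp_{\cA'}(I)$, since it
is positive semidefinite and its spectral matrix is a principal submatrix
of $\widehat{K_\tau}$. By Lemma~\ref{Ldescent}, the induction hypothesis
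applies to $f'$ and $\cA'$. With (F1), this gives
$B\cdot f'(K_\tau)\succeq0$. So $f(K)\succeq0$ by~\eqref{Eint}, and the
theorem holds for smooth $f$.

\smallskip
Finally, suppose only that $f\in C^m(I)$, where $m=2\ell(\cA)-2$ for the
first assertion of the theorem and $m=2N-2$ for the second. Choose smooth
functions $\eta_\varepsilon\geq0$, supported in $(0,\varepsilon)$ and of
integral one, and set
\[
f_\varepsilon(x):=\int\eta_\varepsilon(s)\,f(e^{-s}x)\,ds .
\]
In the variable $\log x$ this is an ordinary mollification. So
$f_\varepsilon\in C^\infty(I)$, and as $\varepsilon\to0^+$ it converges to
$f$ in $C^m$ on compact subsets of $I$.

The test sets in (1)--(3) are stable under multiplication by $e^{-s}$ for
$s>0$. Condition (4) is stable under replacing $f(x)$ by $f(e^{-s}x)$.
Hence each of the conditions passes from $f$ to $f_\varepsilon$. Each is
also closed under the relevant convergence, so it passes back from the
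family $(f_\varepsilon)$ to $f$. The theorem for $f$ thus follows from the
smooth case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKP}
A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar,
\textit{Matrix positivity preservers in fixed dimension.~I},
Adv.\ Math.\ \textbf{298} (2016), 325--368.

\bibitem{BG}
L.~Bouthat and D.~Guillot,
\textit{A finite-order characterization of entrywise positivity
preservers}, arXiv:2608.15904.

\bibitem{FH}
C.~H.~FitzGerald and R.~A.~Horn,
\textit{On fractional Hadamard powers of positive definite matrices},
J.\ Math.\ Anal.\ Appl.\ \textbf{61} (1977), 633--642.

\bibitem{GKR}
D.~Guillot, A.~Khare, and B.~Rajaratnam,
\textit{Complete characterization of Hadamard powers preserving Loewner
positivity, monotonicity, and convexity},
J.\ Math.\ Anal.\ Appl.\ \textbf{425} (2015), 489--507.

\bibitem{Hiai}
F.~Hiai,
\textit{Monotonicity for entrywise functions of matrices},
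Linear Algebra Appl.\ \textbf{431} (2009), 1125--1146.

\bibitem{Horn}
R.~A.~Horn,
\textit{The theory of infinitely divisible matrices and kernels},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{136} (1969), 269--286.

\bibitem{Jain}
T.~Jain,
\textit{Hadamard powers of some positive matrices},
Linear Algebra Appl.\ \textbf{528} (2017), 147--158.

\bibitem{Jury}
M.~T.~Jury,
\textit{Matrix products and interpolation problems in Hilbert function
spaces}, Ph.D.\ thesis, Washington University in St.\ Louis, 2002.

\bibitem{Karlin}
S.~Karlin,
\textit{Total positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{KT}
A.~Khare and T.~Tao,
\textit{On the sign patterns of entrywise positivity preservers in fixed
dimension}, Amer.\ J.\ Math.\ \textbf{143} (2021), 1863--1929.

\bibitem{MNV}
J.~Mashreghi, M.~Nasri, and P.~K.~Vishwakarma,
\textit{Functional calculi, positivity, and convolution of matrices},
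arXiv:2512.24575.

\bibitem{Rudin}
W.~Rudin,
\textit{Positive definite sequences and absolutely monotonic functions},
Duke Math.\ J.\ \textbf{26} (1959), 617--622.

\bibitem{Schoenberg}
I.~J.~Schoenberg,
\textit{Positive definite functions on spheres},
Duke Math.\ J.\ \textbf{9} (1942), 96--108.

\bibitem{Schur}
I.~Schur,
\textit{Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit
unendlich vielen Ver\"anderlichen},
J.\ reine angew.\ Math.\ \textbf{140} (1911), 1--28.

\bibitem{Vasudeva}
H.~L.~Vasudeva,
\textit{Positive definite matrices and absolutely monotonic functions},
Indian J.\ Pure Appl.\ Math.\ \textbf{10} (1979), 854--858.

\bibitem{Widder}
D.~V.~Widder,
\textit{The Laplace transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
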